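\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{A short route to definable henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jahnke and Koenigsmann proved that a henselian field with non-universal
absolute Galois group carries a non-trivial $\emptyset$-definable
henselian valuation, unless it is separably or real closed. We give a
short proof of their theorem, including its assertion about the
canonical henselian valuation, and of their criteria on the residue
field. The proof uses neither canonical $p$-henselian valuations nor
$V$-topologies, and mixed characteristic needs no separate treatment.
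We rely only on textbook valuation theory and on classical theorems of
Artin--Schreier, Beth and Jordan.
\end{abstract}

\maketitle

\section{Introduction}
Hensel's Lemma turns information about the values of the coefficients of
a polynomial into information about its zeros. This can often be
reversed, so that the valuation is recovered from the solvability of
equations. The model case is Julia Robinson's formula
$\exists y\,(y^2=1+px^2)$, which defines $\mathbb{Z}_p$ in
$\mathbb{Q}_p$ for odd $p$. Separably closed and real closed fields have
no non-trivial definable valuations, and Prestel and Ziegler
(\cite{PZ78}, \S7) found further henselian fields on which no
non-trivial henselian valuation is $\emptyset$-definable, that is,
definable in the language of rings without parameters. So a general
definability theorem needs an additional hypothesis.

Jahnke and Koenigsmann showed that a weak Galois-theoretic hypothesis
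suffices. Let $K$ be a henselian field which is neither separably nor
real closed, and suppose that some finite group is not a subquotient of
the absolute Galois group $G_K$. Their main theorem (\cite{JK15a},
Theorem 3.15) says that $K$ has a non-trivial $\emptyset$-definable
henselian valuation, and that the canonical henselian valuation $v_K$ is
itself $\emptyset$-definable if its residue field is neither separably
nor real closed. They also gave criteria on the residue field
(\cite{JK15a}, Theorems 3.6 and 3.10, Corollary 3.11). We reprove all of
these results here.

The original proof, which is the only one we know of, compares $v_K$
with the canonical $p$-henselian valuations on finite extensions of $K$.
It has two substantial inputs. The first is the uniform definability of
canonical $p$-henselian valuations (\cite{JK15b}). This requires
separate arguments in residue characteristic different from $p$, in
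characteristic $p$ and in mixed characteristic, and it depends in turn
on Koenigsmann's theorem that $p$-henselianity is elementary
(\cite{Koe95}). The second is Koenigsmann's theorem on valuations of
fields with non-universal absolute Galois group (\cite{Koe05}, Theorem
3.1). We use none of these results.

Two constructions take the place of the first input. When the residue
field is separably closed, we consider the ideal generated by the
discriminants of the irreducible integral polynomials of a fixed degree.
It does not depend on the choice of the valuation, so it is
$\emptyset$-definable, and its multiplier ring is the valuation ring we
want. In the remaining case, we have to pass from a valuation on an
elementary extension of the residue field to a valuation on the residue
field itself. For this we take the set of parameters at which a suitable
pencil of polynomials has no zero, then its additive stabilizer, and
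then the multiplier ring of that group. The result is a definable
subring which is not a field. Chevalley's Theorem provides a valuation
ring above it, and coarsenings of this valuation ring are henselian up
to any given degree. The second input is replaced by a short application
of Jordan's theorem on primitive permutation groups.

Several ideas in the proof come from earlier work. Beth's Theorem is
already the source of the definitions in \cite{JK15b}, and Ketelsen,
Ramello and Szewczyk \cite{KRS24} use it to define coarsenings from
defect extensions. Proposition \ref{notthens} is known (see \cite{FJ15},
Proposition 5.5, and the discussion in \cite{An26}, \S1). The study of
$t$-henselian fields, and the transfer of Hensel's Lemma degree by
degree, go back to \cite{PZ78}. Lemma \ref{subring} is a weak form of
Theorem 5.2 in \cite{JK15b}; what we contribute is its direct proof.
Proposition \ref{twoprimes} is a variant of Theorem 3.1 in \cite{Koe05},
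which generalizes a theorem of Neukirch, and the idea of obtaining
universality from two primes at different valuations is Koenigsmann's.
We have not seen the two constructions of the previous paragraph
elsewhere.

Section 2 lists the classical facts we need and constructs valuations on
$t$-henselian fields. Section 3 treats the criteria on the residue field
first and ends with the main theorem, Theorem \ref{main}.

\section{Henselian and $t$-henselian fields}
\subsection{The canonical henselian valuation}
We write $\cO_v$, $\fm_v$ and $Kv$ for the valuation ring, the maximal
ideal and the residue field of a valued field $(K,v)$, and we identify
valuations with the same valuation ring. A field is \emph{henselian} if
it has a non-trivial henselian valuation. If $\cO_v\subseteq\cO_w$, then
$w$ is a \emph{coarsening} of $v$, and $v$ induces a valuation $\bar v$
on $Kw$. In this situation $v$ is henselian iff both $w$ and $\bar v$
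are (\cite{EP05}, Corollary 4.1.4). If $v$ is henselian, then $G_{Kv}$
is a quotient of $G_K$ (\cite{EP05}, \S5.2).

\begin{Thm}[\cite{EP05}, \S4.4]\label{canonical}
Let $K$ be a field.
\begin{enumerate}
\item Two henselian valuations on $K$ whose residue fields are not
separably closed are comparable.
\item If $K$ has henselian valuations with separably closed residue
field, then one of them is a coarsening of all the others.
\item If it has none, then there is a finest henselian valuation on $K$.
\end{enumerate}
\end{Thm}
The valuation singled out in (2) or (3) is the \emph{canonical henselian
valuation} $v_K$.

\subsection{Classical tools}
The following facts about prolongations can be found in \cite{EP05},
Chapter 3 and \S5.2. Parts (2) and (3) are Dedekind's theorems; they
result from factoring $g$ over the henselization.

\begin{Prop}\label{prol}
Let $(K,v)$ be a valued field.
\begin{enumerate}
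\item The prolongations $w_1,\dots,w_r$ of $v$ to a finite extension $L$
are pairwise incomparable. The ring $\bigcap_j\cO_{w_j}$ is the integral
closure of $\cO_v$ in $L$, and it maps onto $\prod_j Lw_j$. If $L/K$ is
Galois, then $\Gal(L/K)$ permutes the $w_j$ transitively.
\item Let $g\in\cO_v[X]$ be monic with separable reduction $\bar g$.
Then $g$ is separable, and its Galois group has a subgroup which acts on
the zeros of $g$ as the Galois group of $\bar g$ acts on the zeros of
$\bar g$.
\item If moreover $g$ is irreducible, then the prolongations of $v$ to
$K[X]/(g)$ correspond bijectively to the monic irreducible factors $g_j$
of $\bar g$, and their residue fields are the fields $Kv[X]/(g_j)$.
\end{enumerate}
\end{Prop}

We also need three theorems from outside valuation theory.

\begin{Thm}[Artin--Schreier; \cite{La02}, VI, \S9]\label{AS}
If $G_K$ is finite and non-trivial, then $K$ is real closed. In
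particular, $G_K$ then has order $2$, and $-1$ is not a square in $K$.
\end{Thm}
Thus $G_K$ is infinite iff $K$ is neither separably nor real closed.
Passing to fixed fields, we see that a subgroup of $G_K$ with more than
two elements is infinite, and that $G_K$ is torsion-free if $-1$ is a
square in $K$.

\begin{Thm}[Beth; \cite{Ho93}, Theorem 6.6.4]\label{Beth}
Let $T$ be a theory and $\phi(x)$ a formula in the language of rings
with a predicate for a valuation ring. Suppose that $\phi$ defines the
same set in any two models of $T$ with the same underlying field. Then
$\phi$ is equivalent modulo $T$ to a parameter-free formula in the
language of rings.
\end{Thm}

\begin{Thm}[Jordan; \cite{Wi64}, Theorem 13.9]\label{Jordan}
A primitive subgroup of $S_n$ which contains a cycle of prime length
$q\leq n-3$ contains $A_n$.
\end{Thm}

\subsection{A definable subring}
\begin{Def}
A field is \emph{$t$-henselian} if it is elementarily equivalent, in the
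language of rings, to a henselian field.
\end{Def}

Our aim is to construct valuations on a $t$-henselian field $k$ itself.
A henselian valuation on an elementary extension may be trivial on $k$,
so we cannot just restrict it. We restrict a definable subring instead.

\begin{Lem}\label{subring}
Let $k$ be $t$-henselian with $G_k$ infinite. Then there are an
elementary extension $K\succ k$, a non-trivial henselian valuation $v$
on $K$, and a subring $S$ of $K$, definable with parameters from $k$,
which contains $\fm_v$ and is not a field.
\end{Lem}
\begin{proof}
Take a $|k|^+$-saturated non-trivially henselian valued field $(K,v_0)$
with $K\equiv k$, and embed $k$ elementarily in $K$. By saturation,
$v_0(k^\times)$ is bounded. Hence $k\cdot\cO_{v_0}$ is the valuation
ring of a non-trivial henselian valuation $v$ on $K$ which is trivial on
$k$. The unique prolongation of $v$ to $K^{alg}$, again written $v$, is
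trivial on $k^{alg}$. The symbols $\cO_v$ and $\fm_v$ will always denote
subsets of $K$.

Since $G_k$ is infinite, we can choose a finite separable extension
$L\neq k$ of $k$ and a monic separable $f\in L[Z]$ of degree at least
$2$ without a zero in $L$. A $k$-basis of $L$ interprets $L$ in $k$, and
the same formulae interpret $LK$ in $K$. In particular, $f$ has no zero
in $LK$.

Let $\Delta(Y)\in L[Y]$ be the discriminant of $f(Z)-YZ$ with respect to
$Z$. Note that $\Delta(0)\neq0$. Let $\delta\in k^{alg}$ be a zero of
$\Delta$. Because $L/k$ is separable, the $\alpha\in L^\times$ for which
$\delta/\alpha$ is purely inseparable over $k$ lie in a single
one-dimensional $k$-subspace of $L$. As $k$ is infinite and $L\neq k$,
finitely many such subspaces do not cover $L$. So we can fix
$\alpha\in L^\times$ such that every zero $\beta$ of $\Delta(\alpha Y)$
has a conjugate $\beta'\neq\beta$ over $k$.

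\emph{Claim:} $v(\Delta(\alpha x))=0$ for all $x\in\cO_v$.

\emph{Proof of Claim:} Otherwise $v(x-\beta)>0$ for some zero $\beta$ of
$\Delta(\alpha Y)$. Since $k\prec K$, the elements $\beta$ and $\beta'$
are still conjugate over $K$, so henselianity gives $v(x-\beta')>0$.
Then $v(\beta-\beta')>0$, although $v$ is trivial on $k^{alg}$. This
proves the claim.

Now put $P_x(Z)=f(Z)-\alpha xZ$ and
$$D=\{x\in K\mid P_x\textrm{ has no zero in }LK\}.$$
This set is definable with parameters from $k$ and contains $0$. If
$x\notin\cO_v$, then $x^{-1}P_x$ reduces to $-\bar\alpha Z$, so $P_x$
has a zero in $LK$ by Hensel's Lemma. If $x\in\cO_v$, then $P_x$ has
separable reduction by the claim. So $P_x$ has a zero in $LK$ iff its
reduction has a zero in the residue field of $LK$, and this condition
depends only on $x+\fm_v$. We have shown that
$$0\in D\subseteq\cO_v\quad\textrm{and}\quad D+\fm_v=D.$$
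The additive group $A=\{y\in K\mid y+D=D\}$ therefore satisfies
$\fm_v\subseteq A\subseteq\cO_v$, and the ring
$$S=\{x\in K\mid xA\subseteq A\}$$
contains $\fm_v$. For $0\neq t\in\fm_v$ we have $t^2\in S$, but
$t^{-2}\notin S$, since $t\in A$ and $t^{-1}\notin A$. Hence $S$ is not
a field.
\end{proof}

\begin{Rem}
The lemma fails for $k=\mathbb{R}$, by o-minimality. The proof excludes
this field by asking for two proper extensions, one on top of the other:
the first supplies $\alpha$, and the second supplies $f$.
\end{Rem}

\subsection{Valuations on $t$-henselian fields}
\begin{Prop}\label{chain}
Let $k$ be $t$-henselian with $G_k$ infinite. Then there are non-trivial
valuations $w_1,w_2,\dots$ on $k$ with
$\cO_{w_1}\subseteq\cO_{w_2}\subseteq\dots$ such that $w_N$ extends
uniquely to every Galois extension of $k$ of degree at most $N$. If $k$
is not henselian, then $\bigcup_N\cO_{w_N}=k$.
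\end{Prop}
\begin{proof}
Take $K$, $v$ and $S$ as in Lemma \ref{subring}. As $k\prec K$, the ring
$R=S\cap k$ is not a field. By Chevalley's Theorem (\cite{EP05}, Theorem
3.1.1), applied to a maximal ideal of $R$, there is a non-trivial
valuation $u$ on $k$ with $R\subseteq\cO_u$.

If $a\in K$ and $1\notin aS$, then $a\in\cO_v$, because
$\fm_v\subseteq S$. So for each $N$, Hensel's Lemma shows that $K$
satisfies the following first-order statement, with any non-zero
$c\in\fm_v$ as a witness: there is $c\neq0$ such that
$$X^n+X^{n-1}+c\,(a_{n-2}X^{n-2}+\dots+a_0)$$
has a zero whenever $2\leq n\leq N$ and $1\notin a_jS$ for all $j$. The
same statement holds in $k$, with $R$ in place of $S$. Since
$1\notin aR$ for all $a\in\fm_u$, we obtain $c_N\in k^\times$ such that
\begin{equation}\label{hensel}
\begin{gathered}
X^n+X^{n-1}+b_{n-2}X^{n-2}+\dots+b_0\textrm{ has a zero in }k\\
\textrm{whenever }2\leq n\leq N\textrm{ and }
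b_0,\dots,b_{n-2}\in c_N\fm_u.
\end{gathered}
\end{equation}
This remains true if we increase $u(c_N)$, so we may assume
$0<u(c_1)\leq u(c_2)\leq\dots$. The radical of $c_N\cO_u$ is a non-zero
prime ideal of $\cO_u$. Let $w_N$ be the coarsening of $u$ with this
maximal ideal. Then $w_N$ is non-trivial,
$\cO_{w_N}\subseteq\cO_{w_{N+1}}$, and every positive value of $w_N$ has
a multiple greater than $w_N(c_N)$.

Suppose that $w_N$ has several prolongations to a Galois extension $F$
of degree at most $N$. We adapt the usual proof of the equivalent forms
of Hensel's Lemma (cf.\ \cite{EP05}, Theorem 4.1.3). Let $w$ be one of
the prolongations and let $H$ be its stabilizer in $\Gal(F/k)$. The
index $n$ of $H$ satisfies $2\leq n\leq N$. By Proposition
\ref{prol}(1), some $b\in F$ has residue $1$ at $w$ and residue $0$ at
all other prolongations. Then $\beta=\prod_{\tau\in H}\tau b$ is fixed
by $H$ and satisfies
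$$w(\beta-1)>0\quad\textrm{and}\quad w(\sigma\beta)>0
\textrm{ for all }\sigma\in\Gal(F/k)\setminus H.$$
The value group of $w$ is torsion modulo that of $w_N$. Hence, after
replacing $\beta$ by a power, we even have $w(\sigma\beta)>w(c_N)$ for
all $\sigma\notin H$. The minimal polynomial
$X^n+s_1X^{n-1}+\dots+s_n$ of $\beta$ over $k$ thus has one zero with
residue $1$ and $n-1$ zeros of value greater than $w(c_N)$. It follows
that $s_1\in\cO_{w_N}^\times$ and that
$$s_j/s_1^j\in c_N\fm_{w_N}\subseteq c_N\fm_u\quad\textrm{for }j\geq2.$$
So the minimal polynomial of $\beta/s_1$ has the form described in
\eqref{hensel}. It is irreducible of degree $n\geq2$, a contradiction.

Finally, consider the valuation ring $\cO=\bigcup_N\cO_{w_N}$ and a
finite Galois extension $F/k$. For $N=[F:k]$, the integral closure of
$\cO_{w_N}$ in $F$ is a valuation ring. All prolongations of $\cO$ to
$F$ contain it, so they are comparable and hence equal. Thus $\cO$ is
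henselian. If $k$ is not henselian, this forces $\cO=k$.
\end{proof}

For a field $L$ and a prime $p$, let $L(p)$ be the maximal Galois
pro-$p$ extension of $L$. The field $L$ is \emph{$p$-henselian} if some
non-trivial valuation on $L$ extends uniquely to $L(p)$.

\begin{Cor}\label{phens}
Let $k$ be $t$-henselian with $G_k$ infinite, let $L/k$ be finite and
separable, and let $p$ be a prime. Then some non-trivial valuation on
$k$ extends uniquely to $L(p)$. In particular, $L$ is $p$-henselian.
\end{Cor}
\begin{proof}
Put $N=(p\,[L:k])!$ and take $w_N$ from Proposition \ref{chain}. Passing
to normal hulls, we see that $w_N$ extends uniquely to $L$ and to every
Galois extension of $L$ of degree $p$. Suppose that it has several
prolongations to a finite Galois $p$-extension $F/L$. The stabilizer of
one of them, say $w$, is a proper subgroup of the $p$-group $\Gal(F/L)$,
so it lies in a normal subgroup $H$ of index $p$. For
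$\sigma\in\Gal(F/L)\setminus H$, the valuations $w$ and $w\circ\sigma$
are not conjugate under $H$. By Proposition \ref{prol}(1), they differ
on the fixed field of $H$, which is Galois of degree $p$ over $L$. This
is a contradiction.
\end{proof}

\section{Main results}
\subsection{Residue fields which are not $t$-henselian}
We start with the known consequence of Beth's Theorem mentioned in the
introduction, and include its proof.

\begin{Prop}\label{notthens}
Let $v$ be a henselian valuation on $K$ such that $Kv$ is neither
separably closed nor $t$-henselian. Then $v$ is $\emptyset$-definable.
\end{Prop}
\begin{proof}
Let $(F,v_1)$ and $(F,v_2)$ be elementarily equivalent to $(K,v)$. Both
valuations are henselian, and both residue fields are elementarily
equivalent to $Kv$. By Theorem \ref{canonical}(1), we may assume
$\cO_{v_1}\subseteq\cO_{v_2}$. Then $v_1$ induces a henselian valuation
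on $Fv_2$, which is trivial because $Kv$ is not $t$-henselian. Hence
$\cO_{v_1}=\cO_{v_2}$, and Theorem \ref{Beth} applies.
\end{proof}

\begin{Thm}[\cite{JK15a}, Theorem 3.6]\label{virtual}
Let $v$ be a henselian valuation on $K$ such that $Kv$ is not real
closed. Assume that, for some prime $p$, there is a finite separable
extension $L$ of $Kv$ which is not $p$-henselian and satisfies
$L\neq L(p)$. Then $v$ is $\emptyset$-definable.
\end{Thm}
\begin{proof}
As $L\neq L(p)$, the field $Kv$ is not separably closed, so $G_{Kv}$ is
infinite by Theorem \ref{AS}. By Corollary \ref{phens}, $Kv$ is not
$t$-henselian. Now use Proposition \ref{notthens}.
\end{proof}

In \cite{JK15a}, the extension $L/Kv$ is Galois, and $Kv$ is assumed not
to be Euclidean if $p=2$. These assumptions imply ours, since a real
closed field is Euclidean and has no extension $L$ with $L\neq L(p)$ for
odd $p$.

\subsection*{Separably closed or real closed residue fields}
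A field may have many henselian valuations with separably closed residue
field. We now exhibit an ideal which they all share. For a valued field
$(F,v)$ and $n\geq2$, let $I_n(v)$ be the set of all products
$c\cdot\operatorname{disc}(f)$, where $c\in\cO_v$ and $f\in\cO_v[X]$ is
monic, separable, irreducible over $F$ and of degree $n$. This set is
definable in $(F,v)$ by a fixed formula without parameters. If it is
non-empty, it is a non-zero ideal of $\cO_v$, since the principal ideals
of $\cO_v$ form a chain.

\begin{Lem}\label{disc}
If $v$ and $w$ are henselian valuations on $F$ with separably closed
residue fields, then $I_n(v)=I_n(w)$.
\end{Lem}
\begin{proof}
By Theorem \ref{canonical}(2), we may assume $\cO_v\subseteq\cO_w$. Then
$I_n(v)\subseteq I_n(w)$. Extend $v$ and $w$ to $F^{alg}$, and let
$\bar v$ be the valuation which $v$ induces on the residue field of
$(F^{alg},w)$.

\emph{Claim:} For each $\theta\in F^{alg}$ with $w(\theta)\geq0$, there
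is $a\in F$ with $v(\theta-a)\geq0$.

\emph{Proof of Claim:} Let $\eta$ be the residue of $\theta$ at $w$. It
suffices to find $\bar a\in Fw$ with $\bar v(\bar a-\eta)\geq0$. This is
clear if $\eta\in Fw$ or $\bar v(\eta)\geq0$. Otherwise, as $Fw$ is
separably closed, we have $b=\eta^r\in Fw$ for some power $r>1$ of the
characteristic of $Fw$. The separable polynomial $X^r-X/b-b$ has a zero
$\bar a\in Fw$. Then $\bar a-\eta$ is a zero of
$Y^r-\eta^{-r}Y-\eta^{1-r}$, whose coefficients lie in $\cO_{\bar v}$.
This proves the claim.

Now let $cd\in I_n(w)$, where $c\in\cO_w$ and $d$ is the discriminant of
a monic separable irreducible $f\in\cO_w[X]$ of degree $n$. Let $\theta$
be a zero of $f$. Put $e=1$ if $c\in\cO_v$, and $e=c$ otherwise. By the
claim, $v(e\theta-a)\geq0$ for some $a\in F$. As $v$ is henselian, the
minimal polynomial of $e\theta-a$ lies in $\cO_v[X]$. It is separable of
degree $n$ and has discriminant $e^{n(n-1)}d$. Since
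$c/e^{n(n-1)}\in\cO_v$, we get $cd\in I_n(v)$.
\end{proof}

\begin{Thm}[\cite{JK15a}, Theorem 3.10]\label{sepclosed}
Let $v$ be a henselian valuation on $K$. If $Kv$ is separably closed and
$K$ is not, then $v$ has a non-trivial $\emptyset$-definable coarsening.
\end{Thm}
\begin{proof}
Let $n\geq2$ be the degree of a separable extension of $K$. Scaling a
primitive element shows that $I=I_n(v)$ is non-empty, so it is a
non-zero ideal of $\cO_v$. Apply Theorem \ref{Beth} to the theory of
henselian valued fields with separably closed residue field. By Lemma
\ref{disc}, the set $I$ is $\emptyset$-definable in the field $K$. Hence
so is the ring
$$\cO=\{x\in K\mid xI\subseteq I\}.$$
It contains $\cO_v$, so it is the valuation ring of a coarsening of $v$.
Finally, $\cO\neq K$, because $\{0\}\neq I\subseteq\cO_v\neq K$.
\end{proof}

\begin{Cor}[\cite{JK15a}, Corollary 3.11]\label{realclosed}
Let $v$ be a henselian valuation on $K$. If $Kv$ is real closed and $K$
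is not, then $v$ has a non-trivial $\emptyset$-definable coarsening.
\end{Cor}
\begin{proof}
Since $-1$ is not a square in $Kv$, it is not a square in $K$. The field
$K(\sqrt{-1})$ is not separably closed, by Theorem \ref{AS}, while the
prolongation of $v$ to it has algebraically closed residue field. By
Theorem \ref{sepclosed}, this prolongation has a non-trivial
$\emptyset$-definable coarsening. Its restriction to $K$ is a
non-trivial coarsening of $v$. It is $\emptyset$-definable because the
extension $K(\sqrt{-1})/K$ is interpretable in $K$ without parameters.
\end{proof}

\subsection{Fields with non-universal absolute Galois group}
\begin{Def}
A profinite group is \emph{universal} if each finite group is a
continuous quotient of one of its closed subgroups.
\end{Def}

It remains to see that, when the absolute Galois group is non-universal,
the valuations of Proposition \ref{chain} lead to a henselian one. The
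main point is the following variant of \cite{Koe05}, Theorem 3.1.

\begin{Prop}\label{twoprimes}
Let $(k,w)$ be a valued field such that $kw$ is infinite and $G_{kw}$
has infinite Sylow subgroups for two primes $q<p$. If $w$ is not
henselian, then $G_k$ is universal.
\end{Prop}
\begin{proof}
Let $n=p^a$ with $a\geq2$, and let $q^b$ be the largest power of $q$
below $n$. Then $q^b>n/q>n/p$ and $q\leq n-3$. It suffices to show that
$A_n$ is a subquotient of $G_k$ for each such $n$.

\emph{Claim:} There is a finite separable extension $M/k$ with three
distinct prolongations $u_1,u_2,u_3$ of $w$ whose residue fields have
Galois extensions of degree $n$, $q^b$ and $q$, respectively.

\emph{Proof of Claim:} Take a finite Galois extension $L/k$ with two
distinct prolongations $w'$ and $w''$ of $w$. Their residue fields are
finite over $kw$, so they inherit both hypotheses on $kw$. In
particular, $Lw''$ has a finite Galois extension of degree divisible by
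$q^b$. Let $\kappa_2$ be the fixed field of a subgroup of order $q^b$ of
its Galois group. Then $\kappa_2$ has a Galois extension of degree
$q^b$, and hence also one of degree $q$. As $Lw''$ is infinite, the
extension $\kappa_2/Lw''$ has two primitive elements with different
minimal polynomials $g_2$ and $g_3$. In the same way, we find a finite
separable extension $\kappa_1=Lw'[X]/(g_1)$ of $Lw'$, with $g_1$ monic,
which has a Galois extension of degree $n$. Starting from a large enough
Galois extension of $Lw'$, we can ensure $\deg g_1\geq\deg(g_2g_3)$.

By Proposition \ref{prol}(1), there is a monic $g\in L[X]$ whose
reduction at $w'$ is $g_1$, and whose reduction at $w''$ is a separable
product of $g_2g_3$ and linear factors. Like $g_1$, the polynomial $g$
is separable and irreducible. By Proposition \ref{prol}(3), the factors
$g_1,g_2,g_3$ give distinct prolongations of $w$ to $M=L[X]/(g)$ with
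residue fields $\kappa_1,\kappa_2,\kappa_2$. This proves the claim.

Using Proposition \ref{prol}(1) again, choose a monic $h\in M[X]$ of
degree $n$ whose reduction at each $u_j$ is separable and is the product
of linear factors and the minimal polynomial of a primitive element of
the Galois extension given by the claim. Let $G\leq S_n$ be the Galois
group of $h$ over $M$. By Proposition \ref{prol}(2), applied to $u_1$,
$u_2$ and $u_3$ in turn,
\begin{enumerate}
\item $G$ is transitive,
\item some subgroup $J\leq G$ is transitive on a set $\Omega$ of $q^b$
zeros of $h$ and fixes all other zeros, and
\item $G$ contains a $q$-cycle.
\end{enumerate}
Suppose that $G$ preserves a partition into blocks of size $d$ with
$1<d<n$. Then $d$ is a power of $p$, so $d\leq n/p<q^b$ and
$d\nmid q^b$. Thus $\Omega$ is not a union of blocks, and some block $B$
meets both $\Omega$ and its complement. As $J$ fixes a point of $B$, it
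stabilizes $B$. Hence $\Omega\subseteq B$, contradicting $d<q^b$. So $G$
is primitive, and it contains $A_n$ by Theorem \ref{Jordan}.
\end{proof}

The next statement appears in \cite{JK15a} as a consequence of the main
theorem. For us it is the last step towards that theorem.

\begin{Prop}\label{elementary}
Let $k$ be $t$-henselian. If $G_k$ is infinite and non-universal, then
$k$ is henselian.
\end{Prop}
\begin{proof}
Put $L=k(\sqrt{-1})$. If $G_L$ is a pro-$p$ group for some $p$, then
$L(p)=k^{sep}$, and $k$ is henselian by Corollary \ref{phens}. Otherwise
$G_L$ has non-trivial Sylow subgroups for two primes $q<p$, and these
are infinite by Theorem \ref{AS}. So $k$ has a finite Galois extension
$k[X]/(f)$, with $f$ monic, of degree divisible by $p^2q^2$.

Suppose that $k$ is not henselian, and take $w_1,w_2,\dots$ as in
Proposition \ref{chain}. Their valuation rings exhaust $k$. Choose
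$N\geq\deg f$ so large that $\cO_{w_N}$ contains the coefficients of $f$
and $\operatorname{disc}(f)^{-1}$, and such that
$\cO_{w_N}\neq\cO_{w_1}$. Then $w_1$ induces a non-trivial valuation on
$kw_N$, so this field is infinite. The reduction $\bar f\in kw_N[X]$ is
separable. As $w_N$ extends uniquely to $k[X]/(f)$, it is also
irreducible, by Proposition \ref{prol}(3). Hence the Sylow subgroups of
$G_{kw_N}$ for $p$ and for $q$ have more than two elements, and so they
are infinite by Theorem \ref{AS}. By Proposition \ref{twoprimes}, the
non-trivial valuation $w_N$ is henselian, a contradiction.
\end{proof}

\begin{Thm}[\cite{JK15a}, Theorem 3.15]\label{main}
Let $K$ be a henselian field with non-universal absolute Galois group,
and suppose that $K$ is neither separably nor real closed. Then some
non-trivial henselian valuation on $K$ is $\emptyset$-definable. If also
$Kv_K$ is neither separably nor real closed, then $v_K$ itself is
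$\emptyset$-definable.
\end{Thm}
\begin{proof}
Put $k=Kv_K$. If $k$ is separably or real closed, then $v_K$ has a
non-trivial $\emptyset$-definable coarsening by Theorem \ref{sepclosed}
or Corollary \ref{realclosed}, and this coarsening is henselian.

Otherwise $G_k$ is infinite, and $v_K$ is the finest henselian valuation
on $K$. Therefore $v_K$ is non-trivial and $k$ is not henselian. Being a
quotient of $G_K$, the group $G_k$ is non-universal. By Proposition
\ref{elementary}, $k$ is not $t$-henselian, and so $v_K$ is
$\emptyset$-definable by Proposition \ref{notthens}.
\end{proof}

\begin{Rem}
By Proposition \ref{elementary}, the theorem holds equally if $K$ is
only assumed to be $t$-henselian. This recovers the remark which follows
Theorem 3.15 in \cite{JK15a}.
\end{Rem}

\end{document}
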